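\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\refstepcounter{theorem}\noindent{\bf(\thetheorem)}\ }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}

\title{$G$-noetherian $G$-algebras and $G$-primary decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

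\begin{document}
\maketitle
\renewcommand\thefootnote{\fnsymbol{footnote}}
\footnote[0]{\textit{Key Words and Phrases}. $G$-noetherian algebra, $G$-primary
decomposition, Hilbert basis theorem, Goto--Yamagishi theorem.
2020 \textit{Mathematics Subject Classification}. Primary 13A50; Secondary 13E05, 14L30.}

\begin{abstract}
Let $G$ be an affine group scheme of finite type over an algebraically closed
field. A commutative $G$-algebra is $G$-noetherian if its $G$-ideals satisfy the
ascending chain condition. For diagonalizable $G$, such an algebra is noetherian
by a theorem of Goto and Yamagishi. We prove that in positive characteristic this
remains true if and only if $G^\circ\red$ is solvable. The same condition is
necessary and sufficient for $G$-primary decomposition, and for the equivariant
Hilbert basis theorem, to hold for all $G$-noetherian algebras. In particular,
there is a non-noetherian domain with an action of $\SL_2$ whose category of
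equivariant modules is locally noetherian. In characteristic zero, we prove the
Goto--Yamagishi theorem for all reductive groups.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field, $G$ is an affine group scheme
of finite type over $k$, and algebras are commutative. A $G$-algebra $A$ is called
{\em $G$-noetherian} if its $G$-ideals satisfy the ascending chain condition.

The model case is $G=\Spec k\Gamma$, where $\Gamma$ is a finitely generated abelian
group. Here $G$-algebras are $\Gamma$-graded algebras, and $G$-ideals are
homogeneous ideals. The theory of graded rings rests on the principle that the
homogeneous ideals detect the properties of the ring. A well-known instance is
the theorem of Matijevic and Roberts \cite{MR} on the Cohen--Macaulay property,
which answered a question of Nagata. The most basic instance is due to Goto and
Yamagishi \cite{GY}: a $\Gamma$-graded ring whose homogeneous ideals are finitely
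generated is noetherian, and it is finitely generated over its part of degree zero.

Hashimoto and Miyazaki \cite{HM} carried much of this theory over to arbitrary
$G$. They constructed $G$-primary decompositions and proved Matijevic--Roberts
type theorems. Alper, Hall and Rydh \cite[Theorem~A.1]{AHR} extended the finite
generation statement of \cite{GY} to linearly reductive groups. Both works assume
from the outset that the ring is noetherian. We ask whether this hypothesis can
itself be read off from the $G$-ideals. We also ask whether the theorems of
Lasker--Noether and of Hilbert hold under the chain condition on $G$-ideals alone.
Thus we consider the following statements about $G$.
\begin{description}
\item[(A)] Every $G$-noetherian $G$-algebra is noetherian.
\item[(B)] In a $G$-noetherian $G$-algebra, every $G$-ideal is a finite
intersection of $G$-primary $G$-ideals.
\item[(C)] If $A$ is $G$-noetherian, then so is $\Sym V\otimes A$ for every
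finite-dimensional $G$-module $V$.
\item[(D)] If $A$ is $G$-noetherian, then so is every finite $(G,A)$-module.
\item[(E)] If every finite $(G,A)$-module is $G$-noetherian, then $A$ is noetherian.
\end{description}
Besides the graded case, {\bf(A)} is known for finite groups, by a theorem of
Fisher on modular lattices \cite{Fisher}. For infinite abstract groups it is far
from true, see \cite{Draisma}. The topological analogue of {\bf(C)} holds for every
group, by Erman, Sam and Snowden \cite{ESS}.

Our main result is a complete answer in positive characteristic. {\em If
$\operatorname{char}k>0$, then each of {\bf(A)}--{\bf(E)} holds if and only if
$G^\circ\red$ is solvable} (Theorem~\ref{main.thm}). So all five statements fail
for $\SL_2$. The basic example is a subring $A$ of a polynomial ring $L[x,y]$ over a
large field $L$. The $\SL_2$-ideals of $A$, with their sums, intersections and
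products, are indistinguishable from those of $L[x,y]$, and every finite
$(\SL_2,A)$-module is $\SL_2$-noetherian. Yet $A$ is not noetherian. It follows that
an algebraic stack whose category of quasi-coherent sheaves is locally noetherian
need not be noetherian (Corollary~\ref{stack.thm}). It also follows that the
noetherian hypothesis in the decomposition theorem of \cite{HM} cannot be replaced
by its equivariant counterpart.

Characteristic zero behaves differently. There we prove {\bf(A)}--{\bf(E)} whenever
$G^\circ$ has a reductive normal subgroup with solvable quotient
(Theorem~\ref{zero.thm}). This gives the full theorem of Goto and Yamagishi for
every linearly reductive group scheme (Corollary~\ref{GY.thm}). It also shows that
a connected reductive group, in any characteristic, satisfies these statements
exactly when it is linearly reductive. We do not settle the remaining groups in
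characteristic zero, namely those whose Levi subgroups are not normal.

Our examples are kernels of derivations. The use of derivations to build
pathological subrings goes back to Ferrand and Raynaud \cite{FR}, and was developed
by Goodearl and Lenagan \cite{GL} and by Olberding \cite{Olberding}. The point here
is that the derivation can be made equivariant. This is possible because, in
characteristic $p$, the local cohomology module $H^2_{(x,y)}(k[x,y])$ is generated
by its $\SL_2$-invariants.

Section~2 collects general lemmas. Section~3 treats solvable group schemes, and
section~4 treats characteristic zero. In section~5 we construct the examples for
$\SL_2$. In section~6 we transfer them to all non-solvable group schemes and prove
the main theorem.

\section{Preliminaries}

\para A $G$-module is a $k[G]$-comodule, and $\otimes$ means $\otimes_k$. The
coaction is denoted by $\omega$. A nonzero element is a {\em semi-invariant} if it
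spans a $G$-submodule. If $G$ is smooth, a subspace of a $G$-module is a
$G$-submodule as soon as it is stable under $G(k)$.

Let $A$ be a $G$-algebra. A $(G,A)$-module is {\em finite} if it is finitely
generated over $A$, and {\em $G$-noetherian} if its $(G,A)$-submodules satisfy the
ascending chain condition. Every element of a $G$-module lies in a
finite-dimensional $G$-submodule. Hence the finite $(G,A)$-modules are the
quotients of the modules $V\otimes A$ with $\dim V<\infty$. For the same reason, a
$(G,A)$-module is $G$-noetherian if and only if all its $(G,A)$-submodules are finite.

\para Let $A$ be $G$-noetherian. A proper $G$-ideal $Q$ is {\em $G$-primary} if,
for all $G$-ideals $I$ and $J$ with $IJ\subset Q$, either $J\subset Q$ or
$I^n\subset Q$ for some $n$. Since $I$ is finitely generated, the latter condition
means $I\subset\sqrt Q$. So this is the definition of \cite[section~5]{HM}.

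\begin{lemma}\label{no-decomposition.thm}
Let $\fa$ and $\fb\neq0$ be $G$-ideals of a $G$-noetherian $G$-algebra. Assume that
$\fa\fb=0$ and that $\fb\subset\fa^n$ for all $n$. Then $0$ is not an intersection
of $G$-primary $G$-ideals.
\end{lemma}

\begin{proof}
A $G$-primary $G$-ideal contains $\fb$ or a power of $\fa$. In both cases it
contains $\fb$.
\end{proof}

\begin{lemma}\label{induction.thm}
Let $H$ be a closed subgroup scheme of $G$ such that $G/H$ is affine. Let $A$ be an
$H$-algebra, and let $A'=(k[G]\otimes A)^H$ be the induced $G$-algebra.
\begin{description}
\item[(i)] The ring $A$ is a quotient of $A'$.
\item[(ii)] The categories of $(G,A')$-modules and of $(H,A)$-modules are
equivalent, compatibly with tensor products, and finite modules correspond to
finite modules. In particular, the $G$-ideals of $A'$ correspond bijectively to the
$H$-ideals of $A$, compatibly with inclusions and products.
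\item[(iii)] If the $H$-action on $A$ is the restriction of a $G$-action, then
$A'\cong k[G/H]\otimes A$.
\end{description}
\end{lemma}

\begin{proof}
Put $X=\Spec A$. The associated bundle $G\times^HX$ is affine over $G/H$, so it is
$\Spec A'$. Its fiber over the base point is $X$, which gives {\bf(i)}. The maps from
$G\times X$ to $G\times^HX$ and to $X$ are an $H$-torsor and a $G$-torsor,
respectively. By faithfully flat descent, both categories in {\bf(ii)} are the
category of $(G\times H)$-equivariant quasi-coherent modules on $G\times X$, and
finiteness is preserved. For {\bf(iii)}, use the isomorphism
$G\times^HX\cong G/H\times X$ given by $(g,x)\mapsto(gH,gx)$.
\end{proof}

\begin{corollary}\label{regular-rep.thm}
If $A$ is a $G$-algebra and $k[G]\otimes A$ is $G$-noetherian, then $A$ is
noetherian. In particular, {\bf(C)} implies {\bf(A)}.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{induction.thm} to the trivial subgroup. For the last assertion,
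note that $k[G]$ is a quotient of $\Sym V$ for some finite-dimensional $V$.
\end{proof}

\begin{definition}
A $G$-algebra $A$ is {\em $G$-critical} if it is $G$-noetherian and not noetherian,
while $A/I$ is noetherian for every nonzero $G$-ideal $I$.
\end{definition}

\begin{lemma}\label{critical.thm}
If {\bf(A)} fails for $G$, then a $G$-critical algebra exists. In a $G$-critical
algebra, the product of two nonzero $G$-ideals is nonzero.
\end{lemma}

\begin{proof}
Take a counterexample to {\bf(A)}, and divide it by a $G$-ideal which is maximal
among those with non-noetherian quotient. This proves the first assertion.

Let $A$ be $G$-critical, and suppose that $IJ=0$ for nonzero $G$-ideals $I$ and $J$.
Then $I$ is a finite module over the noetherian ring $A/J$. As $A/I$ is noetherian,
$A$ is noetherian, a contradiction.
\end{proof}

\begin{lemma}\label{minors.thm}
Let $A$ be a $G$-algebra, $V$ a finite-dimensional $G$-module, and $N$ a nonzero
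$(G,A)$-submodule of $V\otimes A$. Then there are a finite $(G,A)$-submodule
$N_1\subset N$ and a nonzero $G$-ideal $J$ such that $JN\subset N_1$.
\end{lemma}

\begin{proof}
Write the elements of $V\otimes A$ as columns. Let $I_r(N)$ be the ideal generated
by the $r\times r$ minors of the matrices whose columns lie in $N$. It is generated
by the image of a $G$-linear map $N^{\otimes r}\otimes\bigwedge^rV^*\to A$, so it is
a $G$-ideal. Take the largest $r$ with $I_r(N)\neq0$, and choose a finite
$(G,A)$-submodule $N_1\subset N$ with $J:=I_r(N_1)\neq0$.

Let $\delta$ be the minor formed from $n_1,\ldots,n_r\in N_1$ and the rows
$i_1,\ldots,i_r$, and let $n\in N$. For every $j$, the determinant formed from
$n_1,\ldots,n_r,n$ and the rows $i_1,\ldots,i_r,j$ is zero. Expanding it along the
last row, we get $\delta n=\sum_i c_in_i$, with $c_i\in A$ independent of $j$. Hence
$JN\subset N_1$.
\end{proof}

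\begin{lemma}\label{semi-invariant.thm}
Let $A$ be $G$-critical. If every nonzero $G$-ideal of $A$ contains a
semi-invariant, then every finite $(G,A)$-module is $G$-noetherian.
\end{lemma}

\begin{proof}
It suffices to show that a nonzero $(G,A)$-submodule $N$ of $V\otimes A$ is finite.
Take $N_1$ and $J$ as in Lemma~\ref{minors.thm}, and a semi-invariant $f\in J$. Both
$fA$ and $0:f$ are $G$-ideals, so $f$ is a nonzerodivisor by
Lemma~\ref{critical.thm}. Hence multiplication by $f$ embeds $N/N_1$ into
$N_1/fN_1$. The latter is a finite module over the noetherian ring $A/fA$.
\end{proof}

\section{Solvable group schemes}

In this section the characteristic of $k$ is arbitrary.

\begin{lemma}\label{components.thm}
If $G^\circ$ satisfies {\bf(A)}, then so does $G$.
\end{lemma}

\begin{proof}
Otherwise there is a $G$-critical algebra $A$. Let
$\gamma_1,\ldots,\gamma_m\in G(k)$ represent the connected components of $G$. For a
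$G^\circ$-ideal $J$, the intersection $\bigcap_i\gamma_iJ$ is a $G$-ideal. By Zorn's
lemma, there is a $G^\circ$-ideal $P$ which is maximal subject to
$\bigcap_i\gamma_iP=0$.

If $J\supsetneq P$ is a $G^\circ$-ideal, then it contains a nonzero $G$-ideal, so
$A/J$ is noetherian. Thus $A/P$ is $G^\circ$-noetherian, and hence noetherian. The
rings $A/\gamma_iP$ are all isomorphic to $A/P$, and $A$ embeds into the noetherian
$A$-module $\bigoplus_iA/\gamma_iP$. This is a contradiction.
\end{proof}

\begin{lemma}\label{smooth-solvable.thm}
A smooth connected solvable group $G$ satisfies {\bf(A)}.
\end{lemma}

\begin{proof}
Let $C=C'[z]$ be a $G$-algebra, where $C'$ is a $G$-noetherian $G$-subalgebra.
Assume that there is a character $\chi$ with $gz-\chi(g)z\in C'$ for all $g\in G(k)$.
For a $G$-ideal $Q$ of $C$, put
\[
Q_n=\{c\in C'\mid cz^n\in Q+C'+C'z+\cdots+C'z^{n-1}\}.
\]
The $Q_n$ form an ascending chain of $G$-ideals of $C'$. So the chain stabilizes,
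and each $Q_n$ is finitely generated. Hilbert's argument now shows that $Q$ is
finitely generated. Thus $C$ is $G$-noetherian.

The algebra $k[G]$ is generated by a finite-dimensional $G$-submodule, which has a
complete $G$-stable flag by the Lie--Kolchin theorem. So for a $G$-noetherian $A$,
the algebra $k[G]\otimes A$ is obtained from $A$ by finitely many extensions of the
above kind. It is therefore $G$-noetherian, and Corollary~\ref{regular-rep.thm} applies.
\end{proof}

\begin{theorem}\label{solvable.thm}
If $G^\circ\red$ is solvable, then $G$ satisfies {\bf(A)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{components.thm}, we may assume that $G$ is connected. Put $H=G\red$.
By Lemma~\ref{smooth-solvable.thm}, we may assume that $H\neq G$, so that
$\operatorname{char}k=p>0$. Suppose that $A$ is a $G$-critical algebra.

We show that a nonzero $G$-ideal $J$ contains a semi-invariant. The nilradical $\fn$
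of $A$ is $H$-stable, because $H$ is smooth. The ideal $J$ is finitely generated, and
no power of it vanishes by Lemma~\ref{critical.thm}. So $J\not\subset\fn$. Apply the
Lie--Kolchin theorem to $(J+\fn)/\fn$. We obtain $a\in J\setminus\fn$ and
$\chi\in k[G]$ such that $\omega(a)-a\otimes\chi$ maps to zero in
$(A/\fn)\otimes k[H]$. This difference is then nilpotent. Hence
$\omega(a^q)=a^q\otimes\chi^q$ for a large power $q$ of $p$, and $a^q\in J$ is a
semi-invariant.

Since $G/H$ is a finite scheme, $k[G/H]\otimes A$ is a finite $(G,A)$-module. It is
$G$-noetherian by Lemma~\ref{semi-invariant.thm}, and so it is a $G$-noetherian
algebra. By Lemma~\ref{induction.thm}, $A$ is $H$-noetherian. By
Lemma~\ref{smooth-solvable.thm}, $A$ is noetherian, a contradiction.
\end{proof}

\section{Characteristic zero}

\para\label{reductive.par}
Let $S$ be a linearly reductive group scheme and $C$ an $S$-algebra. For a simple
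$S$-module $\lambda$, we write $M_\lambda$ for the $\lambda$-isotypic component of an
$S$-module $M$. If $M$ is an $(S,C)$-module and $N$ is a $C^S$-submodule of $M^S$,
then $(CN)^S=N$. Consequently, if $C$ is noetherian, then $C^S$ is noetherian, and
each $C_\lambda\cong\lambda\otimes(\lambda^*\otimes C)^S$ is a finite $C^S$-module.

We use one deeper fact: {\em if $C$ is noetherian, then $C$ is a finitely generated
$C^S$-algebra}. This is \cite[Theorem~A.1]{AHR}, applied to the good moduli space
$[\Spec C/S]\to\Spec C^S$.

\begin{lemma}\label{domain.thm}
Let $G$ be smooth and connected, and let $A$ be $G$-critical. Then $A$ is a domain,
and $\bigcap_nI^n=0$ for every proper $G$-ideal $I$.
\end{lemma}

\begin{proof}
The nilradical is a $G$-ideal, so it is finitely generated and nilpotent. It is zero
by Lemma~\ref{critical.thm}. Let $a$ and $b$ be nonzero elements, and let $J_a$ and
$J_b$ be the $G$-ideals they generate. As $J_aJ_b\neq0$, there is a prime ideal $P$
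not containing $J_aJ_b$. The largest $G$-ideal $P^*$ contained in $P$ is the kernel
of $A\to(A/P)\otimes k[G]$, so it is prime. It contains neither $a$ nor $b$. Hence
$ab\neq0$.

Suppose that the $G$-ideal $J=\bigcap_nI^n$ is nonzero. Then $A/J^2$ is noetherian,
and Krull's intersection theorem in this ring gives $J=IJ+J^2=IJ$. Since $J$ is
finitely generated, it is killed by an element of $1+I$. This is impossible in a
domain.
\end{proof}

The next lemma concerns ideals which need not be $G$-stable.

\begin{lemma}\label{generic.thm}
Let $G$ be smooth, $A$ a $G$-algebra which is a domain, and $Q$ an ideal of $A$. Then
there are a finitely generated ideal $Q_1\subset Q$ and a nonzero $G$-ideal $I$ such
that every element of $I$ acts locally nilpotently on $Q/Q_1$.
\end{lemma}

\begin{proof}
Regard $C=A\otimes k[G]$ as an $A$-algebra through $\omega$. It is of finite
presentation, since $\omega$ differs from $a\mapsto a\otimes1$ by an automorphism of
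$C$. Let $K$ be the fraction field of $A$. The ring $C\otimes_AK$ is noetherian. So
there is a finitely generated ideal $Q_1\subset Q$ such that $Q_1\otimes k[G]$ and
$Q\otimes k[G]$ generate the same ideal of $C\otimes_AK$.

The $A$-algebra $(A/Q_1)\otimes k[G]$ is of finite presentation. By generic flatness
\cite[(8.9.4)]{EGA}, it becomes flat over $A$ after inverting $\omega(f)$ for some
nonzero $f\in A$. Its submodule $(Q/Q_1)\otimes k[G]$ is $A$-torsion, so it vanishes
after inverting $\omega(f)$.

Thus for $t\in Q/Q_1$ we have $\omega(f)^n(t\otimes1)=0$ for some $n$. Evaluating at
$g\in G(k)$ gives $(gf)^nt=0$. So we may take for $I$ the ideal generated by the
elements $gf$.
\end{proof}

\begin{theorem}\label{zero.thm}
Let $\operatorname{char}k=0$. Assume that $G^\circ$ has a reductive normal subgroup
$S$ such that $G^\circ/S$ is solvable. Then $G$ satisfies {\bf(A)}, and hence all of
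{\bf(A)}--{\bf(E)}.
\end{theorem}

\begin{proof}
Statement {\bf(A)} clearly implies {\bf(C)}, {\bf(D)} and {\bf(E)}. It implies
{\bf(B)} because $G$-primary decompositions exist in noetherian $G$-algebras
\cite[Lemma~5.11]{HM}. To prove {\bf(A)}, we may assume that $G$ is connected.
Suppose that $A$ is $G$-critical, and put $A_0=A^S$. Isotypic components are taken
with respect to $S$.

\medskip
{\em Case 1. There is a nonzero $G$-ideal $I$ with $I^S=0$.}
Then $A_0\cong(A/I)^S$ is noetherian. The graded ring $\bigoplus_nI^n/I^{n+1}$ is
finitely generated over $A/I$, so it is noetherian. Its ring of $S$-invariants is
$A_0$, placed in degree zero. By (\ref{reductive.par}), each of its isotypic
components is finite over $A_0$, and so lives in finitely many degrees. Hence for
each $\lambda$ the chain $(I^n)_\lambda$ is eventually constant. By
Lemma~\ref{domain.thm},
\[
(I^n)_\lambda=0\qquad\text{for }n\gg0.
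\]

By (\ref{reductive.par}), $A/I$ is finitely generated over $A_0$. Choose a finitely
generated $S$-stable $A_0$-subalgebra $A'$ of $A$ which maps onto $A/I$ and contains
generators of the ideal $I$. Then $I^n\subset A'+I^{n+1}$, so $A=A'+I^n$ for all $n$.
Taking isotypic components, we get $A_\lambda=A'_\lambda$ for every $\lambda$. So
$A=A'$ is noetherian, a contradiction.

\medskip
{\em Case 2. $I^S\neq0$ for every nonzero $G$-ideal $I$.}
Apply the Lie--Kolchin theorem to the $G/S$-module $I^S$. It shows that every
nonzero $G$-ideal contains a semi-invariant of $G$ which lies in $A_0$. By
Lemma~\ref{semi-invariant.thm}, $V\otimes A$ is $G$-noetherian for every
finite-dimensional $G$-module $V$. By (\ref{reductive.par}), the $(G/S,A_0)$-module
$(V\otimes A)^S$ is then $G/S$-noetherian, and in particular finite.

Taking $V=k$, we see from Lemma~\ref{smooth-solvable.thm} that $A_0$ is noetherian.
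Since $k[G]\to k[S]$ is surjective, every simple $S$-module is a summand of some $V$.
So each $A_\lambda$ is a finite $A_0$-module.

Let $Q$ be any ideal of $A$. Take $Q_1$ and $I$ as in Lemma~\ref{generic.thm}, and a
semi-invariant $f\in I\cap A_0$. The ring $A/fA$ is noetherian, so it is finitely
generated over $(A/fA)^S=A_0/fA_0$. Thus $A=A'+fA$ for a finitely generated
$S$-stable $A_0$-subalgebra $A'$. This gives $A_\lambda=A'_\lambda+fA_\lambda$ for all
$\lambda$. Put $\Sigma=1+fA_0$. By Nakayama's lemma, $\Sigma^{-1}A=\Sigma^{-1}A'$, and
this ring is noetherian.

Now $f$ is locally nilpotent on $Q/Q_1$. So each $\sigma\in\Sigma$ acts invertibly on
$Q/Q_1$, with $\sigma^{-1}t\in At$ for every $t$. Hence $Q/Q_1=\Sigma^{-1}(Q/Q_1)$ is a
finite $\Sigma^{-1}A$-module, and the same generators generate it over $A$. So $Q$ is
finitely generated. Thus $A$ is noetherian, a contradiction.
\end{proof}

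\begin{corollary}\label{GY.thm}
Let $G$ be linearly reductive, with $k$ of any characteristic. For a $G$-algebra $A$,
the following are equivalent.
\begin{description}
\item[(i)] Every $G$-ideal of $A$ is finitely generated.
\item[(ii)] $A$ is noetherian.
\item[(iii)] $A^G$ is noetherian, and $A$ is a finitely generated $A^G$-algebra.
\end{description}
\end{corollary}

\begin{proof}
In characteristic zero, {\bf(i)$\Rightarrow$(ii)} is Theorem~\ref{zero.thm}. In
positive characteristic, $G^\circ$ is diagonalizable by Nagata's theorem
\cite[IV, \S3, 3.6]{DG}, and Theorem~\ref{solvable.thm} applies. The implication
{\bf(ii)$\Rightarrow$(iii)} is (\ref{reductive.par}), and {\bf(iii)$\Rightarrow$(i)}
is Hilbert's basis theorem.
\end{proof}

\section{Examples for $\SL_2$}

In this section $\operatorname{char}k=p>0$ and $G=\SL_2$. Let $V=kx\oplus ky$ be the
standard representation, $R=k[x,y]$, and $I=(x,y)R$. The letters $q$ and $q'$ denote
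powers of $p$, including $1$.

\para\label{E.par}
Let $E=H^2_I(R)=R_{xy}/(R_x+R_y)$. It has the basis $x^{-i}y^{-j}$ with $i,j\geq1$.
Put $e_q=x^{-q}y^{-q}$. Then $E$ is the increasing union of the submodules
$Re_q\cong R/(x^q,y^q)$.

The ideal $(x^q,y^q)$ is $G$-stable, so $Re_q$ is a $(G,R)$-module in which $e_q$ is
invariant. These structures are compatible with the inclusions. Indeed, for $q\leq q'$
we have $e_q=(xy)^{q'-q}e_{q'}$. The substitution $x\mapsto x+cy$, $y\mapsto y$ takes
$(xy)^{q'-q}$ to
\[
(x^q+c^qy^q)^{q'/q-1}\,y^{q'-q}\equiv(xy)^{q'-q}\pmod{y^{q'}}.
\]
The same holds with $x$ and $y$ exchanged, and these substitutions generate $G(k)$.
Thus {\em $E$ is a $(G,R)$-module generated by the invariants $e_q$}.

Multiplication by $x$ is surjective on $E$, and multiplication by $y$ is surjective on
$0:_Ex$. So the Koszul homology $H_i(x,y;E)=\Tor_i^R(R/I,E)$ vanishes for $i=0,1$. By
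induction on length,
\begin{equation}\label{Tor.eq}
\Tor_i^R(R/I^n,E)=0\qquad(i=0,1,\quad n\geq1).
\end{equation}

\para\label{construction.par}
Let $\Lambda$ be an infinite set with $|\Lambda|=|k|$. Let
$L=k(t_\alpha\mid\alpha\in\Lambda)$ be the rational function field, so that
$|L|=|\Lambda|$. Let $W$ be a nonzero $L$-vector space of at most countable dimension.
Put
\[
B=L\otimes R=L[x,y],\qquad T=W\otimes E,
\]
with $G$ acting trivially on $L$ and $W$. Then $B$ is a $G$-algebra, $T$ is a
$(G,B)$-module, and $T^G$ is an $L$-vector space.

The set of elements $w\otimes e_q$ with $w\in W$ has cardinality $|\Lambda|$. So there
is a $k$-derivation $D:L\to T^G$ such that each of these elements is $D(t_\alpha)$ for
some $\alpha$. Extend it to a map
\[
D:B\longrightarrow T,\qquad D(cf)=fD(c)\quad(c\in L,\ f\in R).
\]
This is an $R$-linear derivation. It is $G$-linear because $D(L)\subset T^G$. It is
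surjective because the elements $w\otimes e_q$ generate $T$ over $R$. Define
\[
A=\Ker D.
\]
Then $A$ is a $G$-subalgebra of $B$ containing $R$ and $B^p$, and
\begin{equation}\label{ABT.eq}
0\longrightarrow A\longrightarrow B\overset{D}{\longrightarrow}T\longrightarrow0
\end{equation}
is an exact sequence of $(G,A)$-modules. Every element of $T$ is killed by a power of
$I$, so $A_x=B_x$ and $A_y=B_y$.

\begin{proposition}\label{example.thm}
With the notation above, the following hold.
\begin{description}
\item[(i)] $A/I^nA\to B/I^nB$ is an isomorphism for every $n$.
\item[(ii)] Every nonzero $G$-ideal of $A$ contains a power of $I$. The map
$J\mapsto JB$ is a bijection from the $G$-ideals of $A$ to those of $B$, preserving
sums, intersections and products. In particular, $A$ is $G$-noetherian.
\item[(iii)] $A$ is not noetherian.
\end{description}
\end{proposition}

\begin{proof}
{\bf(i)} As an $R$-module, $T$ is a direct sum of copies of $E$. Tensor
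(\ref{ABT.eq}) with $R/I^n$, and use (\ref{Tor.eq}).

{\bf(ii)} A nonzero $G$-ideal of $B$ contains a nonzero invariant of the unipotent
subgroup $y\mapsto y+cx$, that is, a nonzero element of $L[x]$. Taking a weight
component for the diagonal torus, we see that it contains a power of $x$. By symmetry
it contains a power of $y$, and hence a power of $I$.

Let $J$ be a nonzero $G$-ideal of $A$. Then $JB$ contains a power of $x$. As $A_x=B_x$,
we get $J_x=A_x$, so $J$ contains a power of $x$. The same holds for $y$. Thus the
nonzero $G$-ideals of both rings contain powers of $I$, and the remaining assertions
follow from {\bf(i)}.

{\bf(iii)} Fix $0\neq w\in W$, and choose $b_n\in B$ with
$D(b_n)=w\otimes x^{-1}y^{-n}$. Then $D(xb_n)=0$, so $xb_n\in A$. We have
$y^jxb_n\in xA$ if and only if $y^jb_n\in A$, that is, if and only if $j\geq n$. So the
ideals $xA:_Ay^n$ form a strictly increasing chain.
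\end{proof}

\begin{proposition}\label{rank-one.thm}
If $\dim_LW=1$, then every finite $(G,A)$-module is $G$-noetherian.
\end{proposition}

\begin{proof}
Here $T\cong H^2_{IB}(B)$ is an artinian $B$-module. Since $B=A+I^nB$ for all $n$,
every $A$-submodule of $T$ is a $B$-submodule. So $B/A\cong T$ is an artinian
$A$-module.

Let $U$ be a finite-dimensional $G$-module, and $N$ a nonzero $(G,A)$-submodule of
$U\otimes A$. By Lemma~\ref{minors.thm} and Proposition~\ref{example.thm}, {\bf(ii)},
there is a finite $(G,A)$-submodule $N_1\subset N$ with $I^cN\subset N_1$ for some $c$.
As $B$ is noetherian, we may enlarge $N_1$ so that $BN_1=BN$ in $U\otimes B$.

If $N_1$ is generated by $s$ elements, then $BN_1/N_1$ is a quotient of $(B/A)^s$. So
its submodule $N/N_1$ is artinian. It is also a module over the artinian ring $A/I^cA$.
Hence it has finite length, and $N$ is finite.
\end{proof}

\para\label{theta.par}
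Put $A_1=\{b\in B\mid Ib\subset A\}=D^{-1}(W\otimes e_1)$. Then $A_1/A\cong W$ as a
module over $A/IA=L$. The element $\theta=x\otimes y-y\otimes x$ of $V\otimes A$ is
invariant. The map
\[
b\longmapsto b\theta=x\otimes yb-y\otimes xb
\]
identifies $A_1$ with a $(G,A)$-submodule $A_1\theta$ of $V\otimes A$.

\begin{corollary}\label{rank-infinite.thm}
If $\dim_LW=\infty$, then $V\otimes A$ is not $G$-noetherian.
\end{corollary}

\begin{proof}
The submodule $A_1\theta$ is not finite, since $A_1/A\cong W$ is not.
\end{proof}

\begin{proposition}\label{primary.thm}
Let $\dim_LW=1$. Put $M=(V\otimes A)/A\theta$, and let $C=A\ltimes M$ be the
idealization. Then $C$ is $G$-noetherian. Its $G$-ideals $\fa=I^2C$ and
$\fb=A_1\theta/A\theta$ satisfy $\fb\neq0$, $\fa\fb=0$, and $\fb\subset\fa^n$ for all
$n$. In particular, $0$ has no $G$-primary decomposition in $C$.
\end{proposition}

\begin{proof}
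As $C$ is a finite $(G,A)$-module, it is $G$-noetherian by
Proposition~\ref{rank-one.thm}. The ideal $\fb\cong W$ is nonzero and is killed by $I$,
so $\fa\fb=0$.

Let $b\in A_1$ and $n\geq1$. By Proposition~\ref{example.thm}, {\bf(i)}, there is
$a\in A$ with $b-a\in I^nB$. Then $x(b-a)$ and $y(b-a)$ lie in $A\cap I^nB$, which equals
$I^nA$, again by {\bf(i)}. So $b\theta\in A\theta+I^n(V\otimes A)$. Thus
$\fb\subset I^nM$ for all $n$. The last assertion is Lemma~\ref{no-decomposition.thm}.
\end{proof}

\begin{corollary}\label{stack.thm}
Over $k$ there is a quasi-compact algebraic stack with affine diagonal which is not
noetherian, although its category of quasi-coherent sheaves is locally noetherian.
\end{corollary}

\begin{proof}
Take $[\Spec A/G]$ with $\dim_LW=1$. Its quasi-coherent sheaves are the
$(G,A)$-modules. The finite ones generate this category, and they are noetherian
objects by Proposition~\ref{rank-one.thm}. The smooth cover $\Spec A$ is not noetherian.
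\end{proof}

\section{Non-solvable group schemes}

In this section $\operatorname{char}k=p>0$, and $G$ is again arbitrary.

\begin{definition}
We say that $G$ is {\em bad} if $G$-algebras of each of the following three types exist.
\begin{description}
\item[(1)] A non-noetherian $G$-algebra $A$ such that every finite $(G,A)$-module is
$G$-noetherian.
\item[(2)] A $G$-noetherian $G$-algebra $A$ with a finite $(G,A)$-module which is not
$G$-noetherian.
\item[(3)] A $G$-noetherian $G$-algebra with $G$-ideals $\fa$ and $\fb\neq0$ such that
$\fa\fb=0$ and $\fb\subset\fa^n$ for all $n$.
\end{description}
\end{definition}

\begin{lemma}\label{rank-one-bad.thm}
The groups $\SL_2$ and $\PGL_2$ are bad.
\end{lemma}

\begin{proof}
For $\SL_2$, this is the content of section~5. We keep the notation of that section.

The center $\mu_2$ splits every $\SL_2$-module as $N=N^+\oplus N^-$, also when $p=2$.
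The even part $N^+$ is a $\PGL_2$-module. Let $F$ be an $\SL_2$-algebra and $N$ an
$(\SL_2,F)$-module. An $F^+$-submodule $N'$ of $N^+$ satisfies $(FN')^+=N'$. So if $N$
is $\SL_2$-noetherian, then $N^+$ is $\PGL_2$-noetherian over $F^+$. If $F$ is
$\SL_2$-noetherian, then the ideal $F^-F$ is generated by finitely many odd elements.
These generate $F^-$ over $F^+$, so $F$ is finite over $F^+$.

Let $\dim_LW=1$. Then $A^+$ is not noetherian, since $A$ is finite over it. For a
finite-dimensional $\PGL_2$-module $U$, the module $U\otimes A^+=(U\otimes A)^+$ is
$\PGL_2$-noetherian. So $A^+$ is of type {\bf(1)}.

Let $\dim_LW=\infty$. The finite $A^+$-module $(V\otimes A)^+=V\otimes A^-$ contains
$A_1^+\theta$. Since $e_1$ is even, $A_1^+/A^+\cong W$, and this is not finite over
$A^+$. So $A^+$ is of type {\bf(2)}.

Finally, consider $C$, $\fa$ and $\fb$ of Proposition~\ref{primary.thm}. We have
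$\fb=\fb^+$. Since $\fa$ is generated by even elements, $(\fa^n)^+=(\fa^+)^n$. So $C^+$
is of type {\bf(3)}.
\end{proof}

\begin{lemma}\label{transfer.thm}
\begin{description}
\item[(i)] If $H$ is a bad closed subgroup scheme of $G$ and $G/H$ is affine, then $G$
is bad.
\item[(ii)] If $N$ is a unipotent normal subgroup of $G$ and $G/N$ is bad, then $G$ is
bad.
\end{description}
\end{lemma}

\begin{proof}
{\bf(i)} By Lemma~\ref{induction.thm}, induction from $H$ to $G$ preserves each of the
three types.

{\bf(ii)} Regard $G/N$-modules as $G$-modules. Their $G$-submodules are their
$G/N$-submodules, so types {\bf(2)} and {\bf(3)} are preserved. Let $A$ be of type
{\bf(1)} for $G/N$. A finite-dimensional $G$-module $U$ has a filtration whose factors
$U_i$ are $G/N$-modules, because $N$ is unipotent and normal. Each $U_i\otimes A$ is
$G$-noetherian, and hence so is $U\otimes A$.
\end{proof}

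\begin{theorem}\label{main.thm}
Let $G$ be an affine group scheme of finite type over an algebraically closed field of
positive characteristic. If $G^\circ\red$ is solvable, then all of
{\bf(A)}--{\bf(E)} hold. If $G^\circ\red$ is not solvable, then all of
{\bf(A)}--{\bf(E)} fail.
\end{theorem}

\begin{proof}
If $G^\circ\red$ is solvable, then {\bf(A)} is Theorem~\ref{solvable.thm}. It implies
the other four statements, as in the proof of Theorem~\ref{zero.thm}.

Assume that $G^\circ\red$ is not solvable, and let $\bar G$ be its quotient by the
unipotent radical. Then $\bar G$ is reductive and is not a torus. So it contains a
semisimple subgroup $H$ of rank one, which is isomorphic to $\SL_2$ or $\PGL_2$. The
quotient $\bar G/H$ is affine because $H$ is reductive \cite{Richardson}. The quotient
$G/G^\circ\red$ is finite. By Lemmas~\ref{rank-one-bad.thm} and \ref{transfer.thm}, the
groups $H$, $\bar G$, $G^\circ\red$ and $G$ are bad, in this order.

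An algebra of type {\bf(1)} contradicts {\bf(A)} and {\bf(E)}, and then {\bf(C)} fails
by Corollary~\ref{regular-rep.thm}. An algebra of type {\bf(2)} contradicts {\bf(D)}.
An algebra of type {\bf(3)} contradicts {\bf(B)}, by Lemma~\ref{no-decomposition.thm}.
\end{proof}

\begin{corollary}
Let $G$ be a connected reductive group over an algebraically closed field of any
characteristic. Then each of {\bf(A)}--{\bf(E)} holds if and only if $G$ is linearly
reductive.
\end{corollary}

\begin{proof}
In characteristic zero, use Theorem~\ref{zero.thm}. In positive characteristic, $G$ is
linearly reductive if and only if it is a torus, that is, if and only if it is solvable.
\end{proof}

\begin{remark}
Two questions remain open. The first is whether {\bf(A)} holds for every $G$ in
characteristic zero. The second is whether an $F$-finite $G$-noetherian algebra is always
noetherian. The construction of section~5 cannot decide the latter. If $[L:L^p]$ were
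finite, then $D(L)$ would lie in a finite-dimensional $L$-subspace of $T$, and $D$ could
not be surjective.
\end{remark}

\end{document}
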